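\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{H^{\mathrm{ev}}}
\newcommand{\Ho}{H^{\mathrm{od}}}
\newcommand{\Ao}{A^{\mathrm{od}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\vv}{\mathfrak v}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Compatible Virasoro constraints]{THE COMPATIBLE SETS OF VIRASORO CONSTRAINTS FOR THE BKP HIERARCHY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of Virasoro generators can be imposed together on a formal $\tau$ function of the BKP hierarchy, without assuming a reduction. Three independent constraints force a reduction and infinitely many Virasoro and $W$-constraints. The maximal infinite-dimensional algebras of Virasoro constraints correspond to algebraic curves with two marked points. For each negative generator $L_{-k}$ we describe all solutions of $L_{-k}\tau=0$ and show that only $L_0$ can accompany it.
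\end{abstract}

\maketitle

\section{Introduction}

The additional symmetries of Orlov and Schulman \cite{OS} explain why the $\tau$ functions of two-dimensional gravity obey Virasoro constraints. For the KP hierarchy the argument starts from a reduction, which makes a power of the Lax operator $L$ differential, and from a string equation. Together they yield infinitely many Virasoro and $W$-constraints \cite{KS,AvM}. The theory has been extended to Drinfeld--Sokolov hierarchies \cite{Wu,LWZ}, including those on curves of any genus \cite{Saf}, and Plaza Mart\'in \cite{PM} has constructed KdV solutions from prescribed actions of the generators $L_m$, $m\ge-1$. In these works the reduction, or the algebra of constraints, is part of the data. Alexandrov \cite[\S1.5]{Al1} has pointed out that the general properties of this algebra for an arbitrary solution are unknown.

For the BKP hierarchy \cite{DJKM}, the action of the additional symmetries on $\tau$ was found by van de Leur \cite{vdL2} and rederived by Tu \cite{Tu}. Van de Leur \cite{vdL1} and Shen and Tu \cite{ST} deduced $W$-constraints from an odd reduction and a string equation. He, Tian and Foerster \cite{HTF} showed that invariance under a single additional flow gives $L_{-k}\tau=0$, where
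\begin{equation}\label{neg}
L_{-k}=\frac12\sum_{j}(j+2k)\,t_{j+2k}\frac{\partial}{\partial t_j}+\frac18\sum_{i+j=2k}ij\,t_it_j
\end{equation}
and $i,j$ are positive and odd. Their result does not say whether solutions exist, or whether different values of $k$ can be imposed together. They asked for the complete set of Virasoro and $W$-constraints.

Here we treat arbitrary formal $\tau$ functions and arbitrary linear combinations of Virasoro and Heisenberg generators. We prove that three constraints with independent Virasoro parts force a reduction, which reverses the usual implication. From this we obtain a necessary and sufficient condition for a set of Virasoro generators to be compatible. Either it lies in a Lie algebra of dimension at most two, or it consists of vector fields on a once-punctured projective curve that vanish at a common point. In the second case we also find the $W$-constraints, up to finite codimension in each spin. The negative generators belong to the first case, and we solve $L_{-k}\tau=0$ completely.

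Section 2 translates constraints into properties of a space of Laurent series. Section 3 derives the reduction and the curve. Section 4 treats the negative generators and proves the criterion. Section 5 collects the results and some open questions.

\section{BKP hierarchy and the constraints on its $\tau$ functions}

The material of this section is essentially standard \cite{DJKM,Sh,You,KS}. We include proofs of the two lemmas because $\tau$ is allowed to vanish at the origin.

Let $H=\C((z^{-1}))$, with even part $\He$ and odd part $\Ho$. Write $\deg u$ for the highest exponent in $u\neq0$, and put $\theta=z\,d/dz$ and $u'=\theta(u)$. Let $\langle u,v\rangle$ be the constant term of $u(z)v(-z)$. This form is symmetric, and $\langle u,v\rangle\ne0$ whenever $\deg u+\deg v=0$.

Let $\mathcal F=\C[[t_1,t_3,\dots]]$, where $t_j$ has weight $j$, and put $\partial_j=\partial/\partial t_j$. The vertex operator
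\[
X(z)=\exp\Big(\sum_jt_jz^j\Big)\exp\Big(-\sum_j\frac{2}{jz^j}\partial_j\Big)=\sum_{n\in\mathbb Z}X_nz^n
\]
maps $\mathcal F$ to $H[[t]]$, and $X_n$ raises the weight by $n$. A \emph{$\tau$ function} is a nonzero $\tau\in\mathcal F$ that satisfies the bilinear identity
\begin{equation}\label{bil}
\big\langle (X(z)\tau)(t),\,(X(z)\tau)(\tilde t)\big\rangle=\tau(t)\tau(\tilde t).
\end{equation}
We use the boson--fermion correspondence of type B \cite{DJKM,You} in the following form. One has $X_01=1$, $X_{-n}1=0$ for $n>0$, and
\begin{equation}\label{cliff}
X_mX_n+X_nX_m=2\langle z^m,z^n\rangle .
\end{equation}
The polynomials $Q_\lambda=X_{\lambda_1}\cdots X_{\lambda_l}1$, with $\lambda_1>\dots>\lambda_l>0$, form a basis of $\C[t_1,t_3,\dots]$. For $u\in H$ put $X[u]=\sum_n\langle u,z^n\rangle X_n$, so that $X[u]X[v]+X[v]X[u]=2\langle u,v\rangle$.

Let $W_\tau\subset H$ be the span of the Taylor coefficients of $X(z)\tau$, and let $U_\tau=W_\tau^\perp$. Call an isotropic subspace $U\subset H$ \emph{admissible} if its set of degrees $E$ is bounded below and contains exactly one of $n,-n$ for each $n>0$.

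\begin{lemma}\label{sato}
For every $\tau$ function, $U_\tau$ is admissible and $W_\tau=U_\tau^\perp=U_\tau\oplus\C w_0$ with $\deg w_0=0$. The common kernel of the operators $X[u]$, $u\in U_\tau$, is $\C\tau$. Every admissible subspace is $U_\tau$ for some $\tau$ function.
\end{lemma}

\begin{proof}
For nonzero $\tau\in\mathcal F$, let $\tau_{\min}$ be its component of lowest weight. Let $\tau_\alpha$ and $w_\alpha$ be the coefficients of $t^\alpha$ in $\tau$ and $X(z)\tau$. If $t^\alpha$ occurs in $X_n\tau_{\min}$, then $\deg w_\alpha=n$. Since $X_0^2=1$, some coefficient has degree $0$. Let $w_0$ be a multiple of it with $\langle w_0,w_0\rangle=1$.

Let $U$ be admissible, with a basis $u_n$, $n\in E$, where $\deg u_n=n$. If all $X[u_n]$ kill $\tau$, then all $X_{-n}$, $n\in E$, kill $\tau_{\min}$. Hence $\tau_{\min}\in\C Q_\lambda$ with $\lambda=\{n>0:-n\in E\}$, and the common kernel has dimension at most one. For a finite set $E'\subset E$, the series
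\[
\prod_{n\in E'}X[u_n]\prod_{n\in E'}X_n\;Q_\lambda
\]
is killed by $X[u_n]$ for $n\in E'$, and it begins with a nonzero multiple of $Q_\lambda$. Consider the linear system formed by all $X[u_n]\tau=0$ and the condition that $Q_\lambda$ has coefficient $1$. Each scalar equation has finitely many unknowns, and each finite subsystem is solvable. Therefore the system has a solution $\tau$.

The coefficients $w_\alpha$ of this solution lie in $U^\perp$. All degrees in $U^\perp$ belong to $E\cup\{0\}$, so cancelling leading terms gives $U^\perp=U\oplus\C w_0$. The operator $X[w_0]$ preserves the common kernel and has square $1$, so $X[w_0]\tau=\pm\tau$. Thus $\langle w_\alpha,w_\beta\rangle=\langle w_\alpha,w_0\rangle\langle w_\beta,w_0\rangle=\tau_\alpha\tau_\beta$, which is \eqref{bil}.

Conversely, assume \eqref{bil}. The radical $U$ of the form on $W_\tau$ has codimension one, and it contains $w_\alpha$ whenever $\tau_\alpha=0$. For $n>0$, \eqref{cliff} shows that one of $X_{\pm n}\tau_{\min}$ is nonzero. If $X_{-n}\tau_{\min}\ne0$, we get $w_\alpha$ of degree $-n$ with $\tau_\alpha=0$. If $X_n\tau_{\min}\neq0$, we get $w_\alpha$ of degree $n$, and subtracting a multiple of $w_0$ puts it in $U$. The second case holds for all large $n$, and isotropy prevents $U$ from having both degrees $\pm n$. So $U$ is admissible, $W_\tau=U\oplus\C w_0=U^\perp$, and $U=U_\tau$. Finally, an inclusion of admissible subspaces is an equality, so the two constructions are inverse to each other.
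\end{proof}

Let $\mathcal E$ be the algebra of operators $\sum_{\nu\le N}z^\nu p_\nu(\theta)$ on $H$, where the $p_\nu$ are polynomials. The term $z^\nu p_\nu(\theta)$ has \emph{degree} $\nu$. The algebra $\mathcal E$ contains $\mathcal D=H[\theta]$, where the \emph{order} of an operator is its highest power of $\theta$. The adjoint for $\langle\,,\rangle$ is given by $z^\dagger=-z$ and $\theta^\dagger=-\theta$. For a skew operator $a=-a^\dagger$ in $\mathcal E$ put
\[
\hat a=\frac14\sum_{m,n}\langle az^m,z^n\rangle:\!X_mX_n\!:\,,
\]
where $:\!X_mX_n\!:$ is $X_mX_n$ minus the constant term of $X_mX_n1$. By \eqref{cliff},
\begin{equation}\label{quant}
[\hat a,X(z)]=aX(z).
\end{equation}
This relation determines $\hat a$ up to a constant among operators that lower the weight by a bounded amount. The $\hat a$ with $a\in\mathcal D$ generate the additional symmetries $W^B_{1+\infty}$, and order $n$ corresponds to spin $n+1$.

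If $b$ is skew and has only terms of negative degree, then $e^b$ is an isometry of $H$ and $X(z)e^{\hat b}=e^{\hat b}e^{-b}X(z)$. Hence $e^{\hat b}$ permutes the $\tau$ functions and preserves $\tau(0)$, and
\begin{equation}\label{conj}
e^{-\hat b}\,\hat a\,e^{\hat b}=\widehat{e^bae^{-b}}+\text{const}.
\end{equation}

We call a skew $a\in\mathcal D$ a \emph{constraint} of $\tau$ if $\hat a\tau\in\C\tau$.

\begin{lemma}\label{ks}
A skew $a\in\mathcal D$ is a constraint of $\tau$ if and only if $aU_\tau\subset U_\tau$, or equivalently $aW_\tau\subset W_\tau$.
\end{lemma}

\begin{proof}
By \eqref{quant}, $X[u]\hat a\tau=X[au]\tau$ for $u\in U_\tau$. The left side vanishes for all such $u$ exactly when $\hat a\tau\in\C\tau$. The right side vanishes exactly when $au\in U_\tau$. The last equivalence follows by taking orthogonal complements.
\end{proof}

For positive odd $j$ put $J_j=\partial_j$ and $J_{-j}=jt_j/2$. Put $L_m=\frac12\sum_{i+j=2m}:\!J_iJ_j\!:$, where $i,j$ run over all odd integers and derivatives are placed on the right. This agrees with \eqref{neg} for $m<0$, and
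\[
[L_m,L_n]=(m-n)L_{m+n}+\tfrac1{24}(2m^3+m)\delta_{m+n,0}.
\]
Relation \eqref{quant} holds for the pairs $(a,\hat a)=(z^j,J_j)$ and $(z^{2m}(\theta+m),2L_m)$. The skew operators of order at most one are
\[
a=f\theta+\tfrac12f'+\mu,\qquad f=\sum f_mz^{2m}\in\He,\quad \mu=\sum\mu_jz^j\in\Ho,
\]
and the corresponding constraint reads
\begin{equation}\label{gen}
\Big(2\sum_mf_mL_m+\sum_j\mu_jJ_j\Big)\tau\in\C\tau .
\end{equation}
Let $\g_\tau$ be the Lie algebra of these constraints. Let $\vv_\tau\subset\He\theta$ be the Lie algebra of their \emph{symbols} $f\theta$, which record the Virasoro part of \eqref{gen}. The \emph{level} of $f\theta$ is $\frac12\deg f$, the largest $m$ with $f_m\ne0$.

The hierarchy is invariant under translations of $t$. A solution near a point $s=(s_1,s_3,\dots)$ with finitely many nonzero coordinates is therefore covered by taking its Taylor series at $s$. The generator $L_m$ then becomes $L_m^s=L_m|_{t\to t+s}$, and
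\begin{equation}\label{ell}
2L^s_m=\hat\ell_m+\text{const},\qquad \ell_m=z^{2m}(\theta+m+\omega),\quad\omega=\sum_jjs_jz^j .
\end{equation}

We call $\tau$ \emph{reduced} if $yW_\tau\subset W_\tau$ for some nonconstant $y\in\He$. When $\tau(0)\neq0$, this is the usual condition that $y(L)$ is a differential operator.

\section{Reductions forced by the additional symmetries}

We first show how to obtain a multiplication operator from operators of first order. Producing functions from alternating products of vector fields is an idea of Razmyslov \cite{Raz}; see \cite{Mat,BI} for recent results that recover curves from Lie algebras. Here the terms of order zero are unknown, and identity \eqref{four} serves to control them. The computation with anticommuting variables follows the method of \cite{Ros,Dz}.

\begin{lemma}\label{ident}
Let $a=f\theta+h$ and $a_i=f_i\theta+h_i$ have coefficients in $H$. Then
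\begin{equation}\label{four}
\sum_{\pi\in S_4}\sgn(\pi)\,a_{\pi1}a_{\pi2}\,a\,a_{\pi3}a_{\pi4}=f\cdot\det(f_i,f_i',f_i'',h_i')_{1\le i\le4}.
\end{equation}
If $h_i=\beta f_i+\gamma f_i'$ with $\beta\in H$ and $\gamma\in\C$, then
\begin{equation}\label{three}
\sum_{\pi\in S_3}\sgn(\pi)\,a_{\pi1}a_{\pi2}a_{\pi3}=\gamma(1-\gamma)\Wr(f_1,f_2,f_3),
\end{equation}
where $\Wr(f_1,f_2,f_3)=\det(f_i,f_i',f_i'')_{1\le i\le 3}$.
\end{lemma}

\begin{proof}
Take anticommuting variables $\epsilon_i$ that commute with $\mathcal D$, and write $\mathbf a=\sum\epsilon_ia_i=F\theta+G$. The series $F$, $G$ and their derivatives anticommute and have square zero. With $N=F'\theta+G'$ we have $\mathbf a^2=FN=-NF$. Moreover $FaF=fFF'$ and $FF'N=FF'G'$. Hence, as operators,
\[
\mathbf a^2a\,\mathbf a^2=-N(FaF)N=-N\circ(fFF'G')=-fF'FF''G'=fFF'F''G'.
\]
The coefficient of $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ is \eqref{four}. Next,
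\[
\mathbf a^3=(FF'\theta+FG')(F\theta+G)=FF'G\,\theta+FF'G'+FG'G .
\]
For $G=\beta F+\gamma F'$ the three terms are $0$, $\gamma FF'F''$ and $-\gamma^2FF'F''$. This gives \eqref{three}.
\end{proof}

The constants of $\theta$ in $H$ are $\C$. Thus a Wronskian of series is nonzero exactly when the series are linearly independent over $\C$.

\begin{lemma}\label{density}
Let $R\subset\mathcal D$ be an associative subalgebra with $R\cap H=\C$. Let $\g\subset R$ be a Lie algebra of operators of order at most one, with at least three independent symbols. Then there are $\beta\in H$ and $\gamma\in\C$ such that $h-\beta f-\gamma f'\in\C$ for every $f\theta+h\in\g$.
\end{lemma}

\begin{proof}
For $a,a_1,\dots,a_4\in\g$, the right side of \eqref{four} lies in $R\cap H=\C$. There are two independent choices of $f$, so the determinant vanishes. Fix $a_1,a_2,a_3$ with independent symbols. Their Wronskian is nonzero, so there are unique $\alpha,\beta,\gamma\in H$ such that
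\begin{equation}\label{abc}
h'=\alpha f+\beta f'+\gamma f''
\end{equation}
holds for these three operators. Since the determinant vanishes, \eqref{abc} holds on all of $\g$.

Put $w=f_1f_2'-f_2f_1'$. By \eqref{abc}, $[a_1,a_2]=w\theta+\beta w+\gamma w'$. Applying \eqref{abc} to this commutator gives
\[
(\beta'-\alpha)w+\gamma'w'=0 .
\]
The same holds for $\tilde w=f_1f_3'-f_3f_1'$. The series $w=f_1^2(f_2/f_1)'$ and $\tilde w=f_1^2(f_3/f_1)'$ are independent, so $\gamma'=0$ and $\alpha=\beta'$. Now \eqref{abc} says that $(h-\beta f-\gamma f')'=0$.
\end{proof}

For a $\tau$ function, let $R$ be the algebra of all $a\in\mathcal D$ that preserve both $U_\tau$ and $W_\tau$. It is stable under $\dagger$, and its skew elements are the constraints. Its action on the line $W_\tau/U_\tau$ defines an algebra homomorphism
\[
\chi:R\to\C .
\]
Put $A=R\cap H$. Then $A=B\oplus\Ao$, where $B$ and $\Ao$ are its even and odd parts. Even series are self-adjoint, and the square of a nonzero odd series is nonconstant. Hence $\tau$ is reduced if and only if $B\neq\C$, and this holds if and only if $A\ne\C$.

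\begin{proposition}\label{force}
If $\dim\vv_\tau\ge3$, then $\tau$ is reduced.
\end{proposition}

No string equation is assumed, and the constraints may have any levels. Proposition \ref{negative} will show that two constraints do not suffice.

\begin{proof}
Suppose that $A=\C$, and apply Lemma \ref{density} to $\g_\tau$. Each $f\theta+h\in\g_\tau$ has $h=\beta f+\gamma f'+c$, with a constant $c$ that may depend on the operator. The even part of $h$ is $f'/2$. If $\beta_0$ is the even part of $\beta$, this gives $\beta_0f+(\gamma-\frac12)f'+c=0$, and so
\[
\beta_0'f+\beta_0f'+(\gamma-\tfrac12)f''=0 .
\]
This holds for three independent series $f$. Hence $\beta_0=0$ and $\gamma=\frac12$, and then $c=0$.

Take $a_1,a_2,a_3\in\g_\tau$ with independent symbols. By \eqref{three}, their alternating product is the nonzero series $\frac14\Wr(f_1,f_2,f_3)$. It lies in $A$, so it is a nonzero constant. But $\chi$ vanishes on an alternating product, while $\chi(1)=1$. This is a contradiction.
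\end{proof}

For single generators the reduction is explicit.

\begin{corollary}
If $\tau$ is an eigenvector of $L_m^s$ and $L^s_n$, where $m,n$ are distinct and nonzero, then $z^{4(m+n)}W_\tau\subset W_\tau$.
\end{corollary}

\begin{proof}
We have $[\ell_m,\ell_n]=2(n-m)\ell_{m+n}$. By \eqref{three}, the alternating product of $\ell_m,\ell_n,\ell_{m+n}$ is $2mn(n-m)z^{4(m+n)}$.
\end{proof}

The two lemmas also apply to the KP hierarchy. There is no homomorphism $\chi$ in that case, and $\mathfrak{sl}_2$ constraints do occur, as in the Kontsevich--Penner model \cite{Al2}.

\begin{corollary}\label{kp}
Let $W\subset H$ be a point of the Sato Grassmannian, and suppose that the first order operators preserving $W$ have at least four independent symbols. If no nonconstant series preserves $W$, then there is $\beta\in H$ such that, up to additive constants, these operators all have the form $f\circ(\theta+\beta)$ or all have the form $(\theta+\beta)\circ f$.
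\end{corollary}

\begin{proof}
Apply Lemma \ref{density} to the stabilizer of $W$ in $\mathcal D$, and subtract the constants. If $\gamma\ne0,1$, then \eqref{three} shows that the Wronskian of any three symbols is constant. Expanding $\det(f_i,f_i,f_i',f_i'')=0$ along its first column then gives a nontrivial linear relation among four independent symbols.
\end{proof}

We return to the BKP hierarchy. A \emph{marked curve of index $r\ge1$} is a smooth connected projective curve $\bar C$ with two distinct points $\infty,p$ and an embedding of $\C$-algebras $K=\C(\bar C)\subset\He$ such that $\deg=-2r\ord_\infty$ on $K$. Index one means that $z^{-2}$ is a formal coordinate at $\infty$.

Put $C=\bar C\setminus\{\infty\}$. For an effective divisor $D$ on $C$, let $\Vect(C,D)$ be the Lie algebra of regular vector fields on $C$ that vanish on $D$. We regard it as a subalgebra of $\He\theta$ by writing $d/dy=(1/y')\theta$ for any nonconstant $y\in K$.

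\begin{proposition}\label{structure}
The following properties of a $\tau$ function are equivalent.
\begin{itemize}
\item[(a)] $\dim\vv_\tau\ge3$.
\item[(b)] $\tau$ is reduced and has a constraint of positive order.
\item[(c)] $\Vect(C,D)\subset\vv_\tau\subset\Vect(C,p)$ for some marked curve and some $D$.
\item[(d)] There are a nonconstant $y\in\He$ with $yW_\tau\subset W_\tau$ and a skew first order operator $\nabla$ with symbol $d/dy$ that preserves $\C(y)W_\tau$.
\end{itemize}
If the curve in {\rm(c)} has genus $g$ and index $r$, then every nonzero element of $\vv_\tau$ has level at least $2gr$. In particular no level is negative.
\end{proposition}

Property (d) says that $W_\tau$ comes from a linear differential system with rational coefficients in $y$. It is the counterpart of Safronov's description of string solutions on a given curve \cite{Saf}. The construction of a curve from $B$ in the proof is the classical one; see \cite{Mu}.

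\begin{proof}
Proposition \ref{force} gives (a)$\Rightarrow$(b), and (c)$\Rightarrow$(a) is clear. Assume (b), and fix a nonconstant $y\in B$. Steps 1)--3) prove (c).

1) \emph{The algebra $\vv_\tau$ is nonzero.} Let $a$ be a constraint of order $n\geq1$. Commuting it $n-1$ times with $y$ gives $a_1\in R$ of order exactly one, with $a_1^\dagger=(-1)^na_1$. If $n$ is odd, then $a_1$ is a constraint. If $n$ is even, then $h=[a_1,y]$ is a nonzero element of $\Ao$, and $ha_1+a_1h$ is a constraint of order one.

2) \emph{The curve.} The degrees in $W_\tau$ are bounded below. So $A$ has no element of negative degree, and $\deg y>0$. A $\C[y]$-submodule of $H$ with degrees bounded below is free of finite rank. Indeed, a basis consists of one element of least degree in each residue class modulo $\deg y$ that occurs. This applies to $A$, $B$ and $W_\tau$.

Thus the fraction field $K$ of $B$ is the function field of a smooth projective curve $\bar C$. Let $2r\mathbb Z$ be the group of degrees in $K$, and let $\infty$ be the point defined by the valuation $-\deg/2r$. The degrees in $B$ meet exactly $(\deg y)/2r$ residue classes, so $[K:\C(y)]=(\deg y)/2r$. This is also the order of the pole of $y$ at $\infty$. Therefore $y$ has no other pole, and the integral closure of $B$ is $\mathcal O(C)$.

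3) \emph{The two inclusions.} Let $a\in\g_\tau$ have symbol $v$. For $h\in B$ we have $v(h)=[a,h]\in B$. Seidenberg's theorem \cite{Se} says that a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure. So $v$ is a regular vector field on $C$.

Choose $p\in C$ above the maximal ideal $\mathfrak m=B\cap\ker\chi$. Since $\chi$ kills commutators, $v(B)\subset\mathfrak m$. Take a nonzero $h\in\mathfrak m$ of least order at $p$. If $v$ did not vanish at $p$, then $v(h)\in\mathfrak m$ would have smaller order. Hence $\vv_\tau\subset\Vect(C,p)$.

For $h\in B$, the operator $\frac12(ha+ah)$ is a constraint with symbol $hv$. The ring $B$ contains a nonzero ideal $\mathfrak c$ of $\mathcal O(C)$, namely its conductor. For $v\ne0$, the space $\mathfrak cv\subset\vv_\tau$ has the form $\Vect(C,D)$. This proves (c).

4) \emph{Property {\rm(d)}.} Under (b), choose a polynomial $P=P(y)\ne0$ with $P\,d/dy\in\Vect(C,D)$, and let $a\in\g_\tau$ have this symbol. Then $\nabla=\frac12(P^{-1}a+aP^{-1})$ satisfies (d). Conversely, assume (d), and choose $P\neq0$ so that $P\nabla$ maps a $\C[y]$-basis of $W_\tau$ into $W_\tau$. By the Leibniz rule $P\nabla$ preserves $W_\tau$. So $P\nabla P$ is a constraint of order one, and (b) holds.

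5) \emph{The level.} Let $v=f\theta\in\Vect(C,p)$ have level $m$, and let $\eta\in K$ be a local parameter at $\infty$. Then $v(\eta)=f\eta'$ has degree $2m-2r$, so $\ord_\infty v=1-m/r$. The orders of $v$ on $\bar C$ add up to $2-2g$, and $\ord_pv\ge1$. Hence $m\ge2gr$.
\end{proof}

\begin{corollary}\label{wcon}
Let $\dim\vv_\tau\ge3$, and fix $a_0\in\g_\tau$ of order one. For each $n$, the operators
\[
ha_0^j+a_0^jh,\qquad0\le j\le n,\qquad h\in B\ \ (j\text{ odd}),\quad h\in\Ao\ \ (j\text{ even}),
\]
span a subspace of finite codimension in the space of all constraints of order at most $n$. Thus $\tau$ has infinitely many independent $W$-constraints of every even spin. It has constraints of odd spin if and only if $\Ao\ne0$.
\end{corollary}

\begin{proof}
These operators are skew and lie in $R$. Let $f\theta^j+\cdots$ be any constraint of order $j$. Skewness makes $f$ even for odd $j$ and odd for even $j$. Commuting $j$ times with $y$ shows that $f(y')^j$ lies in $B$ or in $\Ao$, respectively. For the listed operators this element is $2h\delta^j$, where $\delta=[a_0,y]\in B\setminus\{0\}$. The domain $A$ is finite over $\C[y]$, so $A/\delta^jA$ has finite dimension. Summing over $j\le n$ gives the claim.
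\end{proof}

\section{Compatible Virasoro generators}

We now construct solutions. The following lemma is the usual dressing argument, carried out in the variable $z$ with skew operators.

\begin{lemma}\label{dress}
Let $a\in\mathcal E$ be skew, with term of highest degree $cz^q$, where $c\in\C^\times$ and $q>0$ is odd. Then $e^bae^{-b}=cz^q$ for some skew $b\in\mathcal E$ with only terms of negative degree.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{diff}
[z^\nu p(\theta),z^q]=z^{\nu+q}\big(p(\theta+q)-p(\theta)\big).
\end{equation}
So every homogeneous element of degree $\nu+q$ is $[x,z^q]$ for some $x$ of degree $\nu$. If that element is skew, $x$ can be replaced by $\frac12(x-x^\dagger)$. Write $b=b_{-1}+b_{-2}+\cdots$ by degree. The term of degree $q-i$ in $e^bae^{-b}$ is $c[b_{-i},z^q]$ plus a skew expression in $a$ and $b_{-1},\dots,b_{-i+1}$. We choose the $b_{-i}$ successively to make these terms vanish.
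\end{proof}

\begin{proposition}\label{negative}
Let $k\ge1$. Let $d$ be the largest index with $s_d\ne0$, with $d=0$ if $s=0$, and put $q=d-2k$.
\begin{itemize}
\item[(i)] If $q<0$, no $\tau$ function is an eigenvector of $L^s_{-k}$.
\item[(ii)] If $q>0$, there is an invertible linear operator $\mathcal G$ on $\mathcal F$ that permutes the $\tau$ functions, preserves $\tau(0)$, and satisfies
\begin{equation}\label{G}
\mathcal G^{-1}L^s_{-k}\,\mathcal G=\frac{d\,s_d}{2}\,\partial_q,\qquad
\mathcal G^{-1}L^s_0\,\mathcal G=-\frac{2k}{q}L_0^{\tilde s}+\text{\rm const}
\end{equation}
for some $\tilde s$ with finitely many nonzero coordinates. The $\tau$ functions with $L^s_{-k}\tau=0$ are exactly the $\mathcal G\sigma$, where $\sigma$ is a $\tau$ function independent of $t_q$.
\item[(iii)] If a $\tau$ function is an eigenvector of $L^s_{-k}$, then it is not reduced, and $\g_\tau$ is $\C\ell_{-k}$ or $\C\ell_{-k}\oplus\C\ell_0$. For $q>0$, both cases occur with $L^s_{-k}\tau=0$ and $\tau(0)=1$.
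\end{itemize}
\end{proposition}

The case $q=0$ does not arise, because $d$ is odd or zero. Thus each constraint of \cite{HTF} is solvable at a suitable base point, and its solutions are in bijection with those of the $q$-reduced BKP hierarchy. For $q=3$ this is the Sawada--Kotera hierarchy. However, no two of these constraints hold together, and none holds together with an $L^s_m$, $m>0$. This is consistent with \cite{vdL1,ST}, where a reduction is assumed as well; by (iii), that pair of hypotheses is not met in the class considered here.

\begin{proof}
(i) Choose $w\in W_\tau$ with $\deg w\not\equiv k\pmod{2k}$. By \eqref{ell}, each successive application of $\ell_{-k}$ lowers its degree by exactly $2k-d$. The degrees in $W_\tau$ are bounded below, so $\ell_{-k}$ cannot preserve $W_\tau$.

(ii) Lemma \ref{dress} gives $b$ with $e^b\ell_{-k}e^{-b}=d\,s_dz^q$. Since $[\ell_0,\ell_{-k}]=-2k\ell_{-k}$, the skew operator $e^b\ell_0e^{-b}+\frac{2k}q\theta$ commutes with $z^q$. By \eqref{diff} it is an odd series. So
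\[
e^b\ell_0e^{-b}=-\tfrac{2k}q(\theta+\tilde\omega+\psi'),
\]
where $\tilde\omega=\sum j\tilde s_jz^j$ is an odd polynomial and $\psi\in\Ho$ has only negative powers of $z$. Conjugation by $e^\psi$ removes $\psi'$ and fixes $z^q$. Put $\mathcal G=e^{\hat b}e^{\hat\psi}$. By \eqref{conj}, both equations in \eqref{G} hold up to constants. The constant in the first one vanishes, because $[L_0^s,L_{-k}^s]=kL^s_{-k}$ and $[-\frac{2k}qL_0^{\tilde s},\partial_q]=k\partial_q$. The description of the solutions follows.

(iii) The symbol of $\ell_{-k}$ has negative level. By Proposition \ref{structure}, $A=\C$ and $\dim\vv_\tau\le2$. In particular a constraint in $\g_\tau$ is determined by its symbol.

Put $y=z^{2k}$, and suppose that $\vv_\tau$ has a basis $d/dy$, $h\,d/dy$. Closure under the bracket gives $dh/dy=c_1+c_2h$ with constants $c_1,c_2$. If $c_2\neq0$, then $h+c_1/c_2$ is an eigenvector of $d/dy$ with nonzero eigenvalue. This is impossible, since $d/dy$ lowers degrees. So $h$ is linear in $y$, and $\ell_0+\mu\in\g_\tau$ for some $\mu\in\Ho$. Now
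\[
[\ell_0+\mu,\ell_{-k}]+2k\ell_{-k}=-z^{-2k}\mu'
\]
lies in $\Ao=0$, and hence $\mu=0$.

Finally, $1$ and $e^{t_j}$, $j\ne q$, are $\tau$ functions independent of $t_q$. The first is an eigenvector of $L_0^{\tilde s}=\frac12\sum_i i(t_i+\tilde s_i)\partial_i$, and the second is not. Their images under $\mathcal G$ realize the two cases.
\end{proof}

The simplest instance of (iii) can be checked by hand. Take $k=1$ and $s_3=-\frac13$, with all other $s_j=0$. Suppose that $\tau(0)=1$, $L^s_{-1}\tau=0$ and $(L_0^s+c)\tau=0$. For $\Phi=\log\tau$, with subscripts denoting derivatives, these equations give at $t=0$
\[
\Phi_{11}=\Phi_{111111}=0,\qquad\Phi_{1113}=\tfrac32,\qquad\Phi_{33}=6c,\qquad\Phi_{15}=10c .
\]
The Hirota equation $(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5)\tau\cdot\tau=0$ then forces $c=\frac18$. An eigenvector of $L_1^s$ would need $c=\frac1{16}$, since $[L_1,L_{-1}]=2L_0+\frac18$.

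We can now prove the main result.

\begin{proposition}\label{main}
Let $S$ be any subset of $\He\theta$. There is a $\tau$ function with $S\subset\vv_\tau$ if and only if
\begin{itemize}
\item[(1)] $S$ lies in a Lie subalgebra of $\He\theta$ of dimension at most two, or
\item[(2)] $S\subset\Vect(C,p)$ for some marked curve of index one.
\end{itemize}
For every marked curve of index one, $\Vect(C,p)$ equals $\vv_\tau$ for some $\tau$, and it is maximal among the algebras $\vv_\tau$.
\end{proposition}

The solutions used in case (2) are particular Prym solutions of the kind constructed in \cite{DJKM5,Sh}.

\begin{proof}
1) \emph{Necessity.} By Proposition \ref{structure}, it suffices to pass from a marked curve of index $r$ to one of index one. The Jacobian is a divisible group. So for each $n\ge1$ there is $h_n\in K$ with divisor $p-\infty+nZ$, where the divisor $Z$ avoids $p$ and $\infty$. The extension $K(h_n^{1/n})$ has degree $n$, is totally ramified over $p$ and $\infty$, and is unramified elsewhere.

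Since $\deg h_r=2r$, the series $h_r$ has an $r$-th root in $\He$ of degree $2$. Thus $K(h_r^{1/r})$ defines a marked curve $(\bar C_1,\infty_1,p_1)$ of index one. A vector field that vanishes at $p$ lifts to a regular one that vanishes at $p_1$. Hence $\Vect(C,p)\subset\Vect(C_1,p_1)$.

2) \emph{Sufficiency of {\rm(1)}.} For a single symbol $f\theta$, take $a=f\theta+\frac12f'+z^q$ with $q$ large and odd. With $b$ as in Lemma \ref{dress}, $a$ is a constraint of $e^{\hat b}1$ by \eqref{conj}.

A two-dimensional subalgebra is not abelian, since $[v,yv]=v(y)v$. So it has a basis $v,yv$ with $y\in\He$ and $v(y)=1$. After subtracting the constant term of $y$, we can write $y=\zeta^{2k}$ with $k\neq0$ and $\zeta\in\Ho$ of degree one. The map $u(z)\mapsto(\zeta'/\zeta)^{1/2}u(\zeta)$ is a bijective isometry of $H$, by invariance of the residue, and it preserves degrees. It therefore permutes the admissible subspaces, and it acts on symbols by the change of variable $z\mapsto\zeta$. By Lemmas \ref{sato} and \ref{ks}, we may assume that $y=z^{2k}$. The subalgebra is then spanned by the symbols of $L_{-k}$ and $L_0$. For $k<0$ take $\tau=1$, and for $k>0$ use Proposition \ref{negative}.

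3) \emph{Sufficiency of {\rm(2)}.} Let the curve have index one and genus $g$. The field $\tilde K=K(h_2^{1/2})\subset H$ defines a double cover $\pi$ of $\bar C$, of genus $2g$. It is ramified only at the points $\tilde p,\tilde\infty$ above $p,\infty$, and its involution is $z\mapsto-z$.

The canonical class of $\bar C$ plus $p+\infty$ has even degree $2g$. So there is a rational differential $\varpi$ on $\bar C$ with divisor $2Y-p-\infty$, where the divisor $Y$ has degree $g$ and avoids $p,\infty$. Expand it as $\varpi=u^2\,dz/z$ with $u\in\He$ of degree zero. Put
\[
M=\{\varphi\in\tilde K:\operatorname{div}\varphi+\pi^*Y\ge0\text{ away from }\tilde\infty\},\qquad
U=\{u\varphi:\varphi\in M,\ \varphi(\tilde p)=0\}.
\]
For $\varphi_1,\varphi_2\in M$, the differential $\varphi_1(z)\varphi_2(-z)\,\pi^*\varpi$ is regular outside $\tilde p,\tilde\infty$ and has at most a simple pole at $\tilde p$. The residue theorem gives
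\[
\langle u\varphi_1,u\varphi_2\rangle=\varphi_1(\tilde p)\,\varphi_2(\tilde p)\operatorname{Res}_{\tilde p}\pi^*\varpi .
\]
So $U$ is isotropic. By the Riemann--Roch theorem, its elements of degree at most $n$ form a space of dimension $(2g-1+n)+1-2g=n$ for $n\gg0$, and of dimension $0$ for $n\ll0$. Isotropy excludes the degree $0$ and allows at most one degree from each pair $\pm j$. Hence $U$ is admissible. By Lemma \ref{sato}, $U=U_\tau$ for some $\tau$, and $W_\tau=U^\perp=uM$.

Let $v=f\theta\in\Vect(C,p)$, and let $\mathcal L_v$ be the Lie derivative. Locally on $C$ write $\varpi=\rho^2\varpi_0$, where $\rho$ is a local equation of $Y$ and $\varpi_0$ generates the sheaf of differentials with at most a simple pole at $p$. Then
\[
u^{-1}\Big(f\theta+\frac12f'\Big)u=v+\frac{\mathcal L_v\varpi}{2\varpi}=\rho^{-1}\Big(v+\frac{\mathcal L_v\varpi_0}{2\varpi_0}\Big)\rho .
\]
Since $v$ vanishes at $p$, the function $\mathcal L_v\varpi_0/\varpi_0$ is regular, and $v$ lifts to a regular vector field on the cover. So this operator preserves $M$, and $v\in\vv_\tau$ by Lemma \ref{ks}.

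4) \emph{Maximality.} Suppose that $\Vect(C,p)\subset\Vect(C_1,p_1)$ for two marked curves of index one, with function fields $K$ and $K_1$. Take $v\ne0$ in the first algebra and any nonconstant $y\in\mathcal O(C)$. All $y^nv$ are regular on $C_1$, so $y\in\mathcal O(C_1)$. Hence $K\subset K_1$. Both fields have degree $\frac12\deg y$ over $\C(y)$, so $C=C_1$. Both algebras have codimension one among the vector fields on $C$, so they are equal. Together with step 1), this shows that $\vv_\tau=\Vect(C,p)$ whenever $\vv_\tau\supset\Vect(C,p)$.
\end{proof}

\section{Conclusions and Discussions}

For formal $\tau$ functions of the BKP hierarchy we have obtained:
\begin{itemize}
\item[1)] a reduction from any three independent Virasoro constraints, and the structure of $\vv_\tau$, whose dimension is at most two or infinite (Propositions \ref{force} and \ref{structure});
\item[2)] the $W$-constraints in the infinite case, up to finite codimension in each spin (Corollary \ref{wcon});
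\item[3)] the existence condition, all solutions and all accompanying Virasoro constraints for $L_{-k}\tau=0$ (Proposition \ref{negative});
\item[4)] a necessary and sufficient condition for a set of Virasoro generators to be compatible (Proposition \ref{main}).
\end{itemize}
Two features of the BKP hierarchy drive the proofs. Skewness forces $\gamma=\frac12$, which removes the exceptional cases of Corollary \ref{kp}. The line $W_\tau/U_\tau$ excludes $\mathfrak{sl}_2$ and produces the point $p$.

We have not determined which proper subalgebras of finite codimension in $\Vect(C,p)$ are equal to some $\vv_\tau$. Commutators alone do not account for all implications between constraints. For example, $\ell_3\ell_0\ell_3-\ell_2^3=7\ell_6$, although $\ell_6$ is not in the Lie algebra generated by $\ell_0,\ell_2,\ell_3$. It would also be of interest to extend Proposition \ref{main} to the multi-component BKP hierarchy, where several curves may appear at once.

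\end{document}
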